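\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\dc}{{\downarrow}}
\newcommand{\FC}[1]{\mathbf{F}_{#1}}
\newcommand{\www}{\omega^{\omega^{\omega}}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\ann}[1]{\langle #1\rangle}
\newcommand{\ins}[1]{\textsf{#1}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\open}{\mathit{open}}
\newcommand{\close}{\mathit{close}}

\title{Trace Universality for Lossy Channel Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Lossy channel systems (LCS) are finite automata with unbounded FIFO queues
from which messages may vanish. Their reachability and termination problems
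are complete for the hyper-Ackermannian class $\FC{\omega^\omega}$. We
determine the complexity of checking whether an LCS can perform every
sequence of actions.

We show that this trace universality problem is $\FC{\www}$-complete. This
is one ordinal exponentiation above the lower bound inherited from
termination, and hardness holds already for one channel and two actions.
The same complexity follows for trace inclusion of a finite system in an
LCS, and for trace equivalence between the two.
\end{abstract}

\section{Introduction}

A standard way to verify an infinite-state system is to compare it with a
finite specification. For traces, such a comparison has two directions.
Checking that the system does nothing forbidden is a reachability problem.
Checking that it can do everything required is a universality problem, and
one has to follow all runs on a word at the same time. Much less is known
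about the cost of this second direction.

We study it for lossy channel systems, the usual model of protocols that
communicate over unreliable links. An LCS has a finite control and finitely
many FIFO channels, and any message in transit can be lost. As far as traces
are concerned, one-counter nets are the LCS with one channel and one kind of
message.

\emph{Related work}.
Abdulla and Jonsson \cite{AJ96} prove that reachability, and with it trace
inclusion of an LCS in a finite system, is decidable. Reachability and
termination are $\FC{\omega^\omega}$-complete. The lower bound is due to
Chambart and Schnoebelen \cite{CS08}; for upper bounds see also
\cite{SS11}. Strong simulation and bisimilarity between an LCS and a finite
system are decidable \cite{AK95}, whereas behavioural equivalences between
two LCS are not \cite{Schn01}.

Jan\v{c}ar, Esparza and Moller \cite{JEM99} decide trace inclusion of a
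finite system in a Petri net by a subset construction that is cut off using
a well-quasi-order. The argument carries over to finitely branching
well-structured systems such as LCS; see \cite{GRV07} for the languages of
such systems. Hofman and Totzke \cite{HT14} show that this algorithm is
optimal for one-counter nets, where universality is Ackermann-complete. For
LCS, the complexity has to our knowledge remained open. Over a single
action, universality is the same as non-termination, so the problem is
$\FC{\omega^\omega}$-hard by \cite{CS08}. We know of no better lower bound
and of no published upper bound. The closest length function theorems
concern single words \cite{SS11} and finite sets of vectors \cite{Bal20},
while the subset construction for LCS produces finite sets of words.

\emph{Our contribution}.
We show that trace universality of LCS is complete for $\FC{\www}$, the
class known from coverability in timed-arc Petri nets and data nets
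\cite{HSS12}. So LCS universality is provably harder than LCS reachability
and is not multiply recursive. For a fixed number $m\ge4$ of messages, the
problem is in $\FC{\omega^{\omega^m}}$ and is hard for
$\FC{\omega^{\omega^{m-3}}}$.

The lower bound builds on the key idea of \cite{HT14}. There, the subset
construction is itself treated as a machine. It is driven by a
\emph{Pathfinder} who spells out a missing trace and is disciplined by
\emph{obstacles}, that is, transitions into a universal state. In a
one-counter net, each state stores one number. In an LCS, each state stores
a whole language, and we use this to maintain a stack of ordinals.

The main difficulty is that every stored word comes with all its subwords,
so that the entries of the stack leak into one another. We handle this with
a well-order on words that makes the leaks harmless and that a finite
transducer can check. A step down in this order then needs no arithmetic on
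ordinal notations. The system stores \emph{all} short words below the
current one, and Pathfinder must later name an upper bound for them.

Several other ingredients are borrowed. Computing a large budget, spending
it, and undoing the computation to expose errors is the scheme of
\cite{CS08,Schn10}. Representing a Cantor normal form by the set of its
exponents paired with their positions is an idea that \cite{Bal20} uses for
vectors and attributes to Abriola, Schmitz and Schnoebelen. The well-order
is the recursive path order \cite{Der82} on strings, and hierarchies defined
through norms go back to \cite{BCW94}.

\section{Background}

We write $x\sub y$ if $x$ is a (scattered) subword of $y$, and $\dc X$ for
the set of all subwords of words in $X$. A set $X$ is \emph{downward closed}
if $X=\dc X$. Concatenation and $\sub$ apply componentwise to tuples of
words. The set of words over $\Sigma$ of length at most $n$ is
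$\Sigma^{\le n}$.

\begin{definition}[Lossy Channel Systems]
An \emph{LCS} consists of finite sets $Q$ of states, $\Act$ of actions and
$\Gamma$ of messages, a number $c$ of channels, and finitely many rules
$q\step{a,\,?u,\,!v}q'$ with $q,q'\in Q$, $a\in\Act$ and
$u,v\in(\Gamma^*)^c$. A \emph{process} is a pair
$(q,x)\in Q\times(\Gamma^*)^c$. The rule above allows the step
$(q,x)\step{a}(q',x')$ iff there is some $y$ with
\begin{equation}
  uy\sub x\qquad\text{and}\qquad x'\sub yv.
\end{equation}
An LCS is \emph{simple} if each rule reads or writes at most one message in
total.
\end{definition}

Simple LCS are the usual model, with losses before and after each operation.
We omit $?u$ and $!v$ when they are empty.

\begin{definition}[Traces]
The set $T(\sigma)$ of \emph{traces} of a process $\sigma$ contains the words
$a_1\dots a_k$ for which there are steps
$\sigma\step{a_1}\cdots\step{a_k}\sigma'$. \emph{Trace universality} asks
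whether $T(\sigma)=\Act^*$ for a given process $\sigma$ of a given LCS.
\end{definition}

All steps are visible. This is necessary for decidability: with silent
steps, a system can run unobserved and then emit one action per stored
message, so that universality expresses unboundedness, which is undecidable
\cite{May03}.

We order processes by $(q,x)\sub(q',x')$ iff $q=q'$ and $x\sub x'$. The
following is immediate from the definition of steps.

\begin{lemma}[Monotonicity]\label{lem:mono}
The $a$-successors of a process form a finite downward closed set. If
$\sigma\sub\sigma'$, then every $a$-successor of $\sigma$ is one of
$\sigma'$.
\end{lemma}

A state $U$ is \emph{universal} if it has a rule $U\step{a}U$ for every
action $a$. The next lemma lets us restrict Pathfinder to a regular
protocol, and takes care of the shape of the rules. It is proved in
Appendix~\ref{app:nf}.

\begin{lemma}[Normal Form]\label{lem:nf}
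Consider an LCS with a universal state $U$, a finite set $M$ of its
processes and a regular language $\Pi\subseteq\Act^*$. Call a word
\emph{safe} if it does not lead from any process in $M$ to the state $U$.
One can construct, in elementary time, a process $\sigma$ of a simple LCS
with the same channels and messages and with two actions, such that
$\sigma$ is not universal iff $\Pi$ contains a safe word.
\end{lemma}

We measure complexity as in \cite{Sch16}. Ordinals are below
$\varepsilon_0$. The \emph{norm} of an ordinal in Cantor normal form is
$\|\omega^{\beta_1}k_1+\dots+\omega^{\beta_r}k_r\|=\max_i\{k_i,\|\beta_i\|\}$,
with $\|0\|=0$.

\begin{definition}[Fast-Growing Classes]
Fundamental sequences are given by
$(\alpha+\omega^{\beta+1})(n)=\alpha+\omega^\beta(n+1)$ and, for limit
$\lambda$, by $(\alpha+\omega^\lambda)(n)=\alpha+\omega^{\lambda(n)}$. For a
strictly increasing $g:\N\to\N$, let
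\[
 F_{g,0}(n)=g(n),\qquad
 F_{g,\alpha+1}(n)=F_{g,\alpha}^{\,n+1}(n),\qquad
 F_{g,\lambda}(n)=F_{g,\lambda(n)}(n),
\]
where the superscript denotes iteration. We write $F_\alpha$ if
$g(n)=n+1$. For $\alpha\ge3$, the class $\FC{\alpha}$ contains the problems
decidable in time $F_\alpha(f(n))$ for some $f$ that is computable in time
bounded by a fixed iterate of some $F_\beta$ with $\beta<\alpha$. Hardness
refers to many-one reductions computable within such bounds.
\end{definition}

These reductions include all elementary ones, and each $\FC{\alpha}$ is
closed under Boolean operations. We abbreviate $\theta_p=\omega^{\omega^p}$.
Note that $F_{\www}(n)=F_{\theta_{n+1}}(n)$.

\section{Macrostates of Lossy Channel Systems}

A \emph{macrostate} is a finite downward closed set of processes. We write
$M\overset{a}{\Longrightarrow}M'$ if $M'$ is the set of all $a$-successors
of processes in $M$. By Lemma~\ref{lem:mono}, $M'$ is again a macrostate,
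and $w\notin T(\sigma)$ iff $w$ leads from $\dc\{\sigma\}$ to $\emptyset$.
Pathfinder, who looks for such a word, must never let a universal state
enter the macrostate.

With one channel, a macrostate assigns a finite downward closed language to
each state. We now describe a machine that has such languages in its
registers. In each step Pathfinder announces a word, and all stored words
react to it independently.

\begin{definition}[Transducers]
A \emph{transducer} over alphabets $\Delta$ and $\Gamma$ is a finite
automaton whose transitions carry labels
$(d,u,v)\in(\Delta\cup\{\varepsilon\})\times\Gamma^*\times\Gamma^*$, where
$u\neq\varepsilon$ whenever $d=\varepsilon$. Transitions with
$d=\varepsilon$ are \emph{silent}. The transducer \emph{maps $x$ to $x'$
under $w$} if the labels of some accepting path concatenate to $(w,x,x')$.
\end{definition}

Such a path has at most $|x|$ silent transitions. In particular, each $x$
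has only finitely many images under $w$.

\begin{definition}[Set Machines]
A \emph{set machine} has a finite set $R$ of registers and a finite graph of
locations, among them an initial and a final one. Each edge is an
\emph{instruction}. It consists of a regular language $A\subseteq\Delta^*$
of \emph{announcements} and of transducers $T_{r,s}$ for $r\in R$ and
$s\in R\cup\{U\}$.

A \emph{valuation} $X$ assigns a finite downward closed set
$X_r\subseteq\Gamma^*$ to each register. Under an announcement $w\in A$, a
word $x\in X_r$ is an \emph{obstacle} if $T_{r,U}$ maps it to some word. The
announcement is \emph{allowed} if there is no obstacle, and it then leads to
the valuation
\[
 X'_s=\dc\{x' \mid T_{r,s}\text{ maps $x$ to $x'$ under $w$, for some
 $r\in R$ and $x\in X_r$}\}.
\]
The machine \emph{accepts} if allowed announcements lead from the initial
location, with $\{\varepsilon\}$ in every register, to the final location.
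\end{definition}

\begin{theorem}\label{thm:sim}
Given a set machine over $\Gamma$, one can construct in elementary time a
process of a simple LCS with one channel, $|\Gamma|+1$ messages and two
actions that is not universal iff the machine accepts.
\end{theorem}

\begin{proof}
We build an LCS to which Lemma~\ref{lem:nf} applies. Its messages are those
of $\Gamma$ and a marker $\triangleleft$. Its actions are the letters of
$\Delta$, a tick $\tau$, an action $\close$, and an action $\open_I$ for each
instruction $I$. Its states are the registers, disjoint copies of the states
of all transducers, a universal state $U$, and two states $H$ and $W$.

A \emph{round} for $I$ is a word
\begin{equation}\label{eq:round}
 \open_I\;\tau^{k_0}\,d_1\,\tau^{k_1}\cdots d_t\,\tau^{k_t}\;\close
\end{equation}
where $w=d_1\dots d_t$ is an announcement of $I$. Let $\Pi$ be the regular
set of concatenations of rounds that follow a path from the initial to the
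final location. A valuation $X$ is represented by the macrostate
$M_X=\{(r,x)\mid x\in X_r\}$.

\paragraph{Transducers.}
For each transducer $T_{r,s}$ of $I$, we add the rules
$r\step{\open_I,\,!\triangleleft}q$ for its initial states $q$, and
$q\step{\close,\,?\triangleleft}s$ for its final states $q$. A transition
from $q$ to $q'$ with label $(d,u,v)$ becomes the rule
$q\step{d,\,?u,\,!v}q'$, with $\tau$ in place of $d$ if it is silent. Each
state $q$ of the transducer also gets the rule $q\step{\tau}q$.

\paragraph{Ticks.}
The state $H$ holds copies of the stored words, and $W$ checks that
Pathfinder leaves time for the silent transitions. For all registers $r$,
instructions $I$, letters $d\in\Delta$ and $b\in\Gamma$, we add
\begin{gather*}
 r\step{\open_I}H,\qquad H\step{\tau}H,\qquad H\step{d}H,\qquad
 r\step{\open_I}W,\qquad H\step{d}W,\\
 W\step{\tau,\,?b}W,\qquad W\step{d,\,?b}U,\qquad W\step{\close,\,?b}U.
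\end{gather*}

\paragraph{Correctness.}
Play the round \eqref{eq:round} from $M_X$, and let $\ell$ be the largest
length of a word in $X$, or $0$ if there is none. At the start of each block
$\tau^{k_i}$, any word of $X$ can be put into state $W$. Hence $U$ is reached
through $W$ iff $k_i<\ell$ for some $i$. Assume now that all $k_i\ge\ell$.

Consider a run that starts in $(r,x)$, passes through $T_{r,s}$ and completes
the round in $(s,x')$. The marker is written once, in the first step, and it
is read in the last step. So it is in the channel throughout. All messages
read in between come from in front of it, and all messages written stay
behind it. If $u$ and $v$ are the words read and written in between, then
$u\sub x$, $x'\sub v$, and $T_{r,s}$ maps $u$ to $v$ under $w$. Note that
$u\in X_r$ because $X_r$ is downward closed.

Conversely, let $T_{r,s}$ map $x\in X_r$ to $v$ under $w$. The corresponding
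path has at most $\ell$ silent transitions, so they fit into the blocks of
ticks, and the spare ticks are absorbed by the loops. The round therefore
leads from $(r,x)$ to $(s,x')$ for every $x'\sub v$.

Only registers and $U$ can be entered by $\close$. We conclude that the round
avoids $U$ iff all $k_i\ge\ell$ and $w$ is allowed, and that it then leads to
$M_{X'}$ for the next valuation $X'$. Pathfinder can always choose the $k_i$
large enough. So $\Pi$ contains a word that is safe from the initial
valuation iff the machine accepts.
\qed
\end{proof}

\section{Universality of Lossy Channel Systems}

We first program a set machine to compute, and to invert, a function as large
as $F_{\theta_p}$. Let $\Sigma_p=\{0,\dots,p\}$ and $\Sigma_{-1}=\emptyset$.

\begin{definition}[Word Order]
The order $<_{-1}$ on $\Sigma_{-1}^*=\{\varepsilon\}$ is empty. For $p\ge0$,
split words $x,y\in\Sigma_p^*$ at the letter $p$, as
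$x=x_0\,p\,x_1\cdots p\,x_k$ and $y=y_0\,p\,y_1\cdots p\,y_l$ with all
factors in $\Sigma_{p-1}^*$. Then $x<_py$ iff $k<l$, or $k=l$ and
$(x_0,\dots,x_k)$ precedes $(y_0,\dots,y_k)$ lexicographically with respect
to $<_{p-1}$.
\end{definition}

\begin{lemma}\label{lem:order}
The relation $<_p$ is a well-order with least element $\varepsilon$, and
$x\sub y$ implies $x\le_py$. Moreover, $<_p$ is recognized by a two-tape
finite automaton that can be computed from $p$ in elementary time.
\end{lemma}

\begin{proof}
All claims follow by induction on $p$. A sum of finite lexicographic powers
of a well-order is a well-order. Deleting a letter $p$ decreases the number
of factors, and deleting any other letter decreases one factor. For the last
claim, let $V=\Sigma_{p-1}^*\times\Sigma_{p-1}^*$ and let $\mathit{Id}$ be
the identity on $\Sigma_{p-1}^*$. Then $<_p$ is the union of the relations
\[
 \bigl(V\cdot(p,p)\bigr)^*\cdot
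   \bigl(\Sigma_{p-1}^*\times\Sigma_p^*\,p\,\Sigma_p^*\bigr)
 \quad\text{and}\quad
 \bigl(\mathit{Id}\cdot(p,p)\bigr)^*\cdot{<_{p-1}}\cdot
   \bigl((p,p)\cdot V\bigr)^*,
\]
which express the two cases of the definition and are rational.
\qed
\end{proof}

From now on we fix $p\ge1$ and write $\Sigma$ and $<$ for $\Sigma_p$ and
$<_p$. We add an element $\bot$ below all words and let
$\max\emptyset=\bot$.

\begin{definition}[Word Hierarchy]
For $y\in\Sigma^*$ and $n\ge1$, let
$y[n]=\max\{z\in\Sigma^{\le n}\mid z<y\}$. Define by well-founded recursion
\begin{equation}\label{eq:G}
 G_\bot(n)=n\qquad\text{and}\qquad G_y(n)=G_{y[n]}^{\,n}(2n).
\end{equation}
\end{definition}

The usual hierarchy $F_\alpha(n)$ is not monotone in $\alpha$. This one is
monotone in both arguments, which is what makes our encoding robust.

\begin{lemma}\label{lem:G}
Each $G_y(n)$ is a positive multiple of $n$. If $y\le y'$ and $n\le n'$, then
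$G_y(n)\le G_{y'}(n')$.
\end{lemma}

\begin{proof}
The first claim follows by induction on $y$, and it implies $G_y(n)\ge n$.
This settles the second claim for $y=\bot$. Otherwise
$y[n]\le y'[n']<y'$, and induction on $y'$ gives
$G_{y[n]}^{\,n}(2n)\le G_{y'[n']}^{\,n}(2n')\le G_{y'[n']}^{\,n'}(2n')$.
\qed
\end{proof}

The following estimate is proved in Appendix~\ref{app:growth}.

\begin{lemma}\label{lem:growth}
Let $1\le p\le n+1$ and $K\ge(p+1)!\,2^{p+2}$, and let $\gamma_0$ be the word
that consists of the letter $0$ followed by $n+1$ letters $p$. Then
$G_{\gamma_0}(K2^n)\ge K2^{F_{\theta_p}(n)}$.
\end{lemma}

Equation \eqref{eq:G} can be evaluated with a stack. A \emph{stack} is a
sequence of words $y_0\ge\dots\ge y_{k-1}$, and it comes with a number
$n\ge1$. A \emph{move} is
\begin{equation}\label{eq:move}
 (y_0,\dots,y_{h-1},\gamma\,;\,n)\;\longrightarrow\;
 (y_0,\dots,y_{h-1},\underbrace{\gamma[n],\dots,\gamma[n]}_{n}\,;\,2n),
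\end{equation}
where nothing is pushed if $\gamma[n]=\bot$. By induction on $\gamma$,
finitely many moves lead from the left-hand side to
$(y_0,\dots,y_{h-1}\,;\,G_\gamma(n))$.

Our set machine has messages $\Gamma=\Sigma\cup\{\#\}$ and two registers $S$
and $N$. It stores the entry $y_j$ in $S$ as the word $y_j\#^j$, and it
stores the number $n$ by putting all of $\Sigma^{\le n}$ into $N$.

\begin{definition}[Profiles and Potential]
A \emph{stack valuation} $(S,\nu)$ consists of a finite downward closed set
$S\subseteq\Sigma^*\#^*$ and of $N=\Sigma^{\le\nu}$ with $\nu\ge1$. Its
\emph{profile} is the sequence $e_j=\max\{z\in\Sigma^*\mid z\#^j\in S\}$ for
$j\in\N$. Its \emph{potential} is
\[
 \Phi(S,\nu)=G_{e_0}(G_{e_1}(\cdots G_{e_k}(\nu)\cdots)),
\]
where $k$ is any index beyond which all $e_j$ are $\bot$. We call $j$ the
\emph{level} of the word $z\#^j$.
\end{definition}

\begin{example}
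For $p=1$, the order is
$\varepsilon<0<00<\dots<1<10<\dots<01<010<\dots<001<\dots<11<\cdots$.
We have $11[3]=001$ and $001[6]=010000$. The moves from $(11\,;3)$ therefore
lead first to $(001,001,001\,;6)$, and then replace the last entry by six
copies of $010000$. Since $S$ is downward closed, storing these copies also
puts $010000$ on levels $0$ and $1$. This word is not a subword of $001$, so
those levels do change. But it is smaller than $001$, so $e_0$ and $e_1$ do
not.
\end{example}

The instructions \ins{Down} and \ins{Up} perform a move and its inverse. In
both, Pathfinder announces a word $\ann{\gamma,n,h}=\gamma\,{\bullet}^n\#^h$
with $\gamma\in\Sigma^*$, $n\ge1$ and $h\ge0$. Below, $z$ ranges over
$\Sigma^*$.

\begin{description}
\item[\ins{Down}.] The obstacles are the words $z\in N$ with $|z|>n$, and the
words $z\#^j\in S$ with $j>h$, or with $j=h$ and $z>\gamma$. The new values
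are $N'=\Sigma^{\le2n}$ and
\[
 S'=\dc\bigl(\{z\#^j\in S\mid j<h\}\cup
      \{z\#^{h+n-1}\mid z\in N,\ z<\gamma\}\bigr).
\]
\item[\ins{Up}.] The obstacles are the words $z\in N$ with $|z|>2n$, and the
words $z\#^j\in S$ with $j\ge h$ that satisfy $z\ge\gamma$ or $|z|>n$ or
$j\ge h+n$. The new values are $N'=\Sigma^{\le n}$ and
\[
 S'=\dc\bigl(\{z\#^j\in S\mid z>\gamma\}\cup\{\gamma\#^h\}\bigr).
\]
\end{description}

These are instructions of a set machine. Each obstacle condition is a finite
union of cases, and each case needs at most two comparisons. The first
compares $z$ either with $\gamma$, using Lemma~\ref{lem:order}, or with the
block ${\bullet}^n$. The second compares $\#^j$ with $\#^h$, or with
${\bullet}^n\#^h$ if there is no first comparison. In every case the two
comparisons use disjoint parts of the two tapes, in the same order, so a
transducer can make them one after the other. The same holds for the
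conditions in the updates, where the transducer also copies what it reads.
The suffix $\#^{h+n-1}$ is written while ${\bullet}^n\#^h$ is announced.
Finally, $N'$ and the word $\gamma\#^h$ are generated from $\varepsilon\in N$
and the announcement.

Both instructions turn stack valuations into stack valuations. Pathfinder
need not announce the true values, but he cannot profit from lying.

\begin{lemma}\label{lem:sound}
No allowed announcement of \ins{Down} or \ins{Up} decreases the potential.
\end{lemma}

\begin{proof}
Let $\ann{\gamma,n,h}$ lead from $(S,\nu)$ with profile $e$ to $(S',\nu')$
with profile $e'$. Let $J=G_{e_0}\circ\dots\circ G_{e_{h-1}}$. We use
Lemma~\ref{lem:G} throughout.

In \ins{Down}, the absence of obstacles gives $\nu\le n$, $e_h\le\gamma$, and
$e_j=\bot$ for $j>h$. The update gives $e'_j\ge e_j$ for $j<h$, and
$e'_j\ge\gamma[\nu]$ for $h\le j<h+n$. Hence
\[
 \Phi(S,\nu)\le J(G_\gamma(\nu))=J\bigl(G_{\gamma[\nu]}^{\,\nu}(2\nu)\bigr)
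 \le J\bigl(G_{\gamma[\nu]}^{\,n}(2n)\bigr)\le\Phi(S',2n).
\]

In \ins{Up}, the absence of obstacles gives $\nu\le2n$, $e_j\le\gamma[n]$ for
$h\le j<h+n$, and $e_j=\bot$ for $j\ge h+n$. After the update,
$e'_j\ge\gamma$ for all $j\le h$. It follows that $e'_j\ge e_j$ for $j<h$,
because $e_j\#^j$ is kept if $e_j>\gamma$. Hence
\[
 \Phi(S,\nu)\le J\bigl(G_{\gamma[n]}^{\,n}(2n)\bigr)=J(G_\gamma(n))
 \le\Phi(S',n).
\]
This proves the claim for both instructions.
\qed
\end{proof}

\begin{lemma}\label{lem:complete}
Let $\gamma_0\in\Sigma^*$, $n_0\ge1$ and $B=G_{\gamma_0}(n_0)$. Allowed
announcements of \ins{Down} lead from $(\dc\{\gamma_0\},n_0)$ to
$(\emptyset,B)$, and allowed announcements of \ins{Up} lead back.
\end{lemma}

\begin{proof}
We follow the moves from $(\gamma_0\,;n_0)$ to the empty stack, and announce
$\ann{\gamma,n,h}$ for the move \eqref{eq:move}.

Going down, we maintain that the profile is the current stack, padded with
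$\bot$, and that $\nu$ is the current number. This holds initially by
Lemma~\ref{lem:order}, and it implies that the announcement is allowed. The
step keeps the levels below $h$, discards level $h$, and adds the set
$\{z\in\Sigma^{\le n}\mid z<\gamma\}$ to every level below $h+n$. Indeed,
this set is downward closed by Lemma~\ref{lem:order}. Its maximum is
$\gamma[n]$, which is smaller than $y_0,\dots,y_{h-1}$. So the new profile is
the new stack.

Going up, we undo the moves in reverse order and maintain a stronger
invariant: $S$ is exactly $\dc\{y_j\#^j\mid j<k\}$ for the current stack
$y_0,\dots,y_{k-1}$. This holds for the empty stack. Suppose that it holds
for the right-hand side of \eqref{eq:move}. Every $z\#^j\in S$ with $j\ge h$
then has $j<h+n$ and $z\sub\gamma[n]$, and hence $|z|\le n$ and $z<\gamma$.
So the announcement is allowed. Every word that the update keeps has
$z>\gamma$, and is therefore a subword of some $y_j\#^j$ with $j<h$.
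Conversely, such a $y_j\#^j$ is kept if $y_j>\gamma$. Otherwise $y_j=\gamma$,
and it is a subword of $\gamma\#^h$. So the invariant holds for the left-hand
side of \eqref{eq:move}.
\qed
\end{proof}

\begin{theorem}\label{thm:lower}
Trace universality is $\FC{\www}$-hard for simple LCS with one channel and
two actions. For each fixed $p\ge1$, it is $\FC{\theta_p}$-hard if in
addition there are only $p+3$ messages.
\end{theorem}

\begin{proof}
Consider the following problem. We are given numbers $1\le p\le n+1$, a
deterministic one-tape Turing machine and an input on which it uses at most
$F_{\theta_p}(n)$ cells, and we ask whether it accepts. By the definition of
the classes, this is $\FC{\theta_p}$-hard for fixed $p$. It is
$\FC{\www}$-hard for $p=n+1$, because $F_{\www}(n)=F_{\theta_{n+1}}(n)$. We
reduce it in elementary time to acceptance of a set machine over
$\Sigma_p\cup\{\#\}$. Theorem~\ref{thm:sim} and closure under complement then
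give both claims.

We write configurations of the Turing machine as words over
$\{0,1\}\subseteq\Sigma$, with $b$ bits per cell, including the state and the
head mark. Let $C\vdash C'$ mean that $C$ and $C'$ are configurations of the
same length and that $C'$ is the successor of $C$. On pairs of equal length,
this relation and its complement are recognized by finite automata that read
both words in lockstep. We assume that the initial state is not accepting.

Put $K=b\,(p+1)!\,2^{p+2}$ and $n_0=K2^n$, take $\gamma_0$ from
Lemma~\ref{lem:growth}, and let $B=G_{\gamma_0}(n_0)$. By Lemmas~\ref{lem:G}
and~\ref{lem:growth}, $B$ is a multiple of $b$ and
$B\ge b\,F_{\theta_p}(n)$. So the computation fits into configurations of
length exactly $B$. The control graph of the set machine spells
\[
 \ins{Start}\;\ \ins{Down}^*\;\ \ins{Load}\;\ \ins{Step}^*\;\
 \ins{Accept}\;\ \ins{Up}^*\;\ \ins{Stop}.
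\]

\paragraph{Start and stop.}
The instructions \ins{Start} and \ins{Stop} are \ins{Up} and \ins{Down},
respectively, restricted to the single announcement $\ann{\gamma_0,n_0,0}$.
From the initial valuation $S=N=\{\varepsilon\}$, the instruction \ins{Start}
is allowed and leads to $(\dc\{\gamma_0\},n_0)$, which has potential $B$. The
instruction \ins{Stop} is allowed in this valuation. It is allowed only if
$\nu\le n_0$, $e_0\le\gamma_0$ and $e_1=\bot$, and hence only if the
potential is at most $B$.

\paragraph{Simulation of the Turing machine.}
In each of the three remaining instructions, Pathfinder announces a word
$C\in\{0,1\}^+$, and $N$ becomes $\Sigma^{\le|C|}$.
\begin{description}
\item[\ins{Load}.] Here $C$ must be the initial configuration, padded with
any number of blank cells. The obstacles are all words of $S$ and all
$z\in N$ with $|z|>|C|$. The register $S$ becomes $\dc\{C\}$.
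\item[\ins{Step}.] The obstacles are the words $x\in S$ with $|x|>|C|$, or
with $|x|=|C|$ and $x\nvdash C$. The register $S$ becomes $\dc\{C\}$.
\item[\ins{Accept}.] Here $C$ must be an accepting configuration. The
obstacles are those of \ins{Step}, and $S$ becomes empty.
\end{description}

\paragraph{Correctness.}
Suppose that the Turing machine accepts. By Lemma~\ref{lem:complete},
Pathfinder can reach $(\emptyset,B)$. He then announces the accepting
computation with configurations of length $B$. This is allowed, because the
only word of length $B$ in $\dc\{C\}$ is $C$. He is now in $(\emptyset,B)$
again, returns to $(\dc\{\gamma_0\},n_0)$ by Lemma~\ref{lem:complete}, and
stops.

Conversely, take an accepting run of the set machine. Let $C_0,\dots,C_t$ be
the words announced from \ins{Load} to \ins{Accept}. Just before \ins{Load},
the valuation is $(\emptyset,\nu)$ with $\nu\le|C_0|$. Its potential is
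$\nu$, so $\nu\ge B$ by Lemma~\ref{lem:sound}. Just after \ins{Accept}, the
valuation is $(\emptyset,|C_t|)$. Its potential is $|C_t|$, so $|C_t|\le B$
by Lemma~\ref{lem:sound} and the condition for \ins{Stop}. Since $C_{i-1}$ is
in $S$ and is not an obstacle when $C_i$ is announced, we get
\[
 B\le|C_0|\le|C_1|\le\dots\le|C_t|\le B.
\]
All lengths are thus equal, and the absence of obstacles yields
$C_0\vdash C_1\vdash\dots\vdash C_t$. So the Turing machine accepts.
\qed
\end{proof}

It remains to show that the subset construction matches this lower bound. We
use two results of Schmitz. In the first, the cited theorem gives the maximal
length as a Cicho\'n function, which is bounded by the corresponding Hardy
function, and at $\omega^\beta$ the latter is $F_{g,\beta}$.

\begin{theorem}[\cite{Sch14,Sch16}]\label{thm:schmitz}
Let $\omega\le\beta<\varepsilon_0$, and let $g$ be strictly increasing and
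elementary, with $g(n)>n$ for all $n$.
\begin{enumerate}
\item If $n\ge\|\omega^\beta\|$, then every sequence
$\omega^\beta>\alpha_0>\alpha_1>\cdots$ with $\|\alpha_i\|\le g^i(n)$ has at
most $F_{g,\beta}(n)$ terms $\alpha_i$ \cite[Theorem~3.3]{Sch14}.
\item Every problem that is decidable nondeterministically in time
$f(F_{g,\beta}(f'(n)))$, for elementary $f$ and $f'$, is in $\FC{\beta}$
\cite[Section~4]{Sch16}.
\end{enumerate}
\end{theorem}

A sequence of macrostates $M_0,M_1,\dots$ is \emph{bad} if
$M_i\not\subseteq M_j$ for all $i<j$. The next theorem turns bad sequences
into decreasing sequences of ordinals. It is proved in
Appendix~\ref{app:bad}.

\begin{theorem}\label{thm:bad}
Let $g(t)=(t+1)^{t^2+3}$, and let $\sigma$ be a process of an LCS with
$m\ge1$ messages. There is a number $s\ge m$, polynomial in the size of the
LCS and of $\sigma$, with the following property. For every bad sequence
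$\dc\{\sigma\}=M_0\overset{a_1}{\Longrightarrow}\cdots
\overset{a_\ell}{\Longrightarrow}M_\ell$, there are ordinals
$\omega^{\theta_m}>\alpha_0>\dots>\alpha_\ell$ with
$\|\alpha_i\|\le g^i(g(s))$.
\end{theorem}

\begin{corollary}\label{cor:main}
Trace universality of LCS is $\FC{\www}$-complete. With a fixed number
$m\ge4$ of messages, it is in $\FC{\theta_m}$ and is
$\FC{\theta_{m-3}}$-hard.
\end{corollary}

\begin{proof}
The lower bounds are Theorem~\ref{thm:lower}. For the upper bounds, consider
the macrostates along a shortest word that is not a trace. They form a bad
sequence. Indeed, if $M_i\subseteq M_j$ for some $i<j$, then the suffix that
leads from $M_j$ to $\emptyset$ does the same from $M_i$, which gives a
shorter word.

We therefore guess a word action by action. We reject as soon as the sequence
of macrostates is no longer bad, and accept if it reaches $\emptyset$. Let
$\beta=\theta_m$ if $m$ is fixed, and $\beta=\www$ in general. By
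Theorems~\ref{thm:bad} and~\ref{thm:schmitz}.1, every branch ends within
$F_{g,\beta}(g(s))$ steps. Channel contents grow linearly with the number of
steps, so the running time is elementary in this bound. By
Theorem~\ref{thm:schmitz}.2, the problem is in $\FC{\beta}$.
\qed
\end{proof}

\begin{corollary}
Given a state $f$ of a finite system and a process $\sigma$ of an LCS,
deciding $T(f)\subseteq T(\sigma)$ and deciding $T(f)=T(\sigma)$ are both
$\FC{\www}$-complete.
\end{corollary}

\begin{proof}
Both problems contain universality, by taking for $f$ a single state with all
loops. For the upper bound on inclusion, extend the LCS by a universal state
$U$ and a new action $a$, with rules $q\step{a}U$ from all states. For
$w\in T(f)$, the word $wa$ is safe from $\{\sigma\}$ iff $w\notin T(\sigma)$.
So Lemma~\ref{lem:nf} with $\Pi=T(f)\,a$ reduces inclusion to universality.
The converse inclusion is a reachability problem in the product of the LCS
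with a deterministic automaton for $T(f)$, and is thus in
$\FC{\omega^\omega}$ \cite{CS08,SS11}.
\qed
\end{proof}

\section{Conclusion}

Trace universality of lossy channel systems is $\FC{\www}$-complete, and so
are trace inclusion of a finite system in an LCS and trace equivalence with a
finite system. The two directions of the comparison with a finite
specification are therefore an ordinal exponentiation apart. Pathfinder's
choice of actions accounts for the whole difference, since the problem is
$\FC{\omega^\omega}$-complete for one action and reaches its full complexity
with two.

The lower bound needs only a rational well-order of large order type that
extends the subword order. This suggests looking for such orders in other
well-structured models. For a fixed number $m$ of messages, our bounds
$\FC{\theta_{m-3}}$ and $\FC{\theta_m}$ do not meet, and we leave the exact
level open.

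\begin{thebibliography}{99}

\bibitem{AJ96}
P.~A. Abdulla and B.~Jonsson.
Verifying programs with unreliable channels.
\emph{Inf. Comput.} 127(2), 1996.

\bibitem{AK95}
P.~A. Abdulla and M.~Kindahl.
Decidability of simulation and bisimulation between lossy channel systems and
finite state systems. In \emph{CONCUR}, 1995.

\bibitem{Bal20}
A.~R. Balasubramanian.
Complexity of controlled bad sequences over finite sets of $\N^d$.
In \emph{LICS}, 2020. arXiv:1909.01667.

\bibitem{BCW94}
W.~Buchholz, A.~Cichon and A.~Weiermann.
A uniform approach to fundamental sequences and hierarchies.
\emph{Math. Log. Q.} 40, 1994.

\bibitem{CS08}
P.~Chambart and Ph.~Schnoebelen.
The ordinal recursive complexity of lossy channel systems.
In \emph{LICS}, 2008.

\bibitem{Der82}
N.~Dershowitz.
Orderings for term-rewriting systems.
\emph{Theor. Comput. Sci.} 17, 1982.

\bibitem{GRV07}
G.~Geeraerts, J.-F. Raskin and L.~Van Begin.
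Well-structured languages.
\emph{Acta Inf.} 44, 2007.

\bibitem{HSS12}
S.~Haddad, S.~Schmitz and Ph.~Schnoebelen.
The ordinal-recursive complexity of timed-arc Petri nets, data nets, and
other enriched nets. In \emph{LICS}, 2012.

\bibitem{HT14}
P.~Hofman and P.~Totzke.
Trace inclusion for one-counter nets revisited.
In \emph{RP}, 2014. arXiv:1404.5157.

\bibitem{JEM99}
P.~Jan\v{c}ar, J.~Esparza and F.~Moller.
Petri nets and regular processes.
\emph{J. Comput. Syst. Sci.} 59(3), 1999.

\bibitem{May03}
R.~Mayr.
Undecidable problems in unreliable computations.
\emph{Theor. Comput. Sci.} 297, 2003.

\bibitem{Sch14}
S.~Schmitz.
Complexity bounds for ordinal-based termination.
In \emph{RP}, 2014.

\bibitem{Sch16}
S.~Schmitz.
Complexity hierarchies beyond Elementary.
\emph{ACM Trans. Comput. Theory} 8(1), 2016. arXiv:1312.5686.

\bibitem{SS11}
S.~Schmitz and Ph.~Schnoebelen.
Multiply-recursive upper bounds with Higman's lemma.
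In \emph{ICALP}, 2011.

\bibitem{Schn01}
Ph.~Schnoebelen.
Bisimulation and other undecidable equivalences for lossy channel systems.
In \emph{TACS}, 2001.

\bibitem{Schn10}
Ph.~Schnoebelen.
Revisiting Ackermann-hardness for lossy counter machines and reset Petri
nets. In \emph{MFCS}, 2010.

\bibitem{SchS85}
K.~Sch\"utte and S.~G. Simpson.
Ein in der reinen Zahlentheorie unbeweisbarer Satz \"uber endliche Folgen von
nat\"urlichen Zahlen.
\emph{Arch. Math. Logik Grundlag.} 25, 1985.

\end{thebibliography}

\appendix

\section{Normal Form}\label{app:nf}

\begin{proof}[of Lemma~\ref{lem:nf}]
Add a state $\mathit{Init}$, two actions $\mathit{go}$ and $\$$, and a rule
$\mathit{Init}\step{\mathit{go},\,!x}q$ for each $(q,x)\in M$. No rule is
labelled by $\$$. By Lemma~\ref{lem:mono}, a word $w\in\Act^*$ is safe iff
$\mathit{go}\,w$ does not lead from $\mathit{Init}$, with empty channels, to
$U$.

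Choose $k\ge1$ such that no rule handles more than $k$ messages and such that
there is an injective map $\eta$ from the extended set of actions to
$\{0,1\}^k$. Extend $\eta$ to words. Replace each rule with action $a$ by a
chain of $k$ simple rules through fresh states. The chain spells $\eta(a)$
and performs first the reads and then the writes of the rule, one at a time.
A complete pass through the chain relates the same processes as the original
rule. Replace the rules leaving $U$ by loops for $0$ and $1$.

Next, take a complete deterministic automaton for
$\eta(\mathit{go}\,\Pi\,\$)$ and delete its accepting states. We call the
result the \emph{monitor} and regard it as an LCS that does not use its
channels. Its traces are the words that have no prefix in
$\eta(\mathit{go}\,\Pi\,\$)$. Finally, let $\sigma$ have empty channels and a
new state, with copies of all rules that leave $\mathit{Init}$ or the initial
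state of the monitor.

If $w\in\Pi$ is safe, then $\eta(\mathit{go}\,w\,\$)$ is not a trace of
$\sigma$. The monitor does not survive it. Any other run is outside $U$ after
$\eta(\mathit{go}\,w)$, and no chain spells $\eta(\$)$. Conversely, suppose
that no word of $\Pi$ is safe. A word with a prefix in
$\eta(\mathit{go}\,\Pi\,\$)$ is then a trace by way of $U$, and every other
word is a trace by way of the monitor.
\qed
\end{proof}

\section{Growth of the Word Hierarchy}\label{app:growth}

\begin{proof}[of Lemma~\ref{lem:growth}]
We map each ordinal $\beta<\theta_p$ to a word $\code_p(\beta)\in\Sigma_p^*$.
For $p=0$ the ordinal is finite, and its code consists of $\beta$ letters
$0$. For $p\ge1$ we have $\theta_p=\theta_{p-1}^{\,\omega}$. So we can write
$\beta=\theta_{p-1}^{\,k}\beta_k+\dots+\theta_{p-1}^{\,0}\beta_0$ uniquely,
with digits $\beta_i<\theta_{p-1}$ and minimal $k$. Put
\[
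 \code_p(\beta)=\code_{p-1}(\beta_k)\;p\;\code_{p-1}(\beta_{k-1})\;p\cdots
 p\;\code_{p-1}(\beta_0).
\]
Ordinals are compared first by $k$ and then lexicographically by their
digits. By induction on $p$, the map $\code_p$ is therefore strictly
increasing. A term $\omega^\delta l$ of $\beta_i$ contributes the term
$\omega^{\omega^{p-1}i+\delta}\,l$ to $\beta$, so that $k\le\|\beta\|$ and
$\|\beta_i\|\le\|\beta\|$. Another induction on $p$ gives
\begin{equation}\label{eq:length}
 |\code_p(\beta)|\le(\|\beta\|+1)^{p+1}-1.
\end{equation}

Now fix $p$, drop the index of $\code$, and let $\varphi(t)=K2^t$. For all
$t\in\N$,
\begin{equation}\label{eq:phi}
 (t+2)^{p+1}\le(p+1)!\binom{t+p+2}{p+1}\le(p+1)!\,2^{t+p+2}\le\varphi(t).
\end{equation}
We show by induction on $\beta<\theta_p$ that
\begin{equation}\label{eq:claim}
 \|\beta\|\le t+1\quad\text{implies}\quad
 G_{\code(\beta)}(\varphi(t))\ge\varphi(F_\beta(t)).
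\end{equation}

For $\beta=0$, the code is $\varepsilon$, and
$G_\varepsilon(\varphi(t))=2\varphi(t)=\varphi(t+1)$.

If $\beta$ is a limit, then $\|\beta(t)\|\le t+1$, because every coefficient
created by the fundamental sequence is $1$ or $t+1$. As
$\code(\beta(t))<\code(\beta)$ and $F_\beta(t)=F_{\beta(t)}(t)$, the claim
follows from Lemma~\ref{lem:G} and the induction hypothesis.

If $\beta=\beta'+1$, then $y=\code(\beta')$ is smaller than $\code(\beta)$,
and $|y|\le\varphi(t)$ by \eqref{eq:length} and \eqref{eq:phi}. Hence
$\code(\beta)[\varphi(t)]\ge y$. Since $\varphi(t)\ge t+1$,
Lemma~\ref{lem:G} gives
\[
 G_{\code(\beta)}(\varphi(t))\ge G_y^{\,t+1}(\varphi(t))
 \ge\varphi\bigl(F_{\beta'}^{\,t+1}(t)\bigr)=\varphi(F_\beta(t)).
\]
The second inequality applies the induction hypothesis $t+1$ times. This is
possible because all the arguments $F_{\beta'}^{\,i}(t)$ are at least $t$.

Finally, take $\beta=\theta_p(n)=\theta_{p-1}^{\,n+1}$. Its code is
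$\gamma_0$, its norm is at most $n+1$ because $p\le n+1$, and
$F_\beta(n)=F_{\theta_p}(n)$. The lemma is \eqref{eq:claim} for this $\beta$
and $t=n$.
\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:bad}}\label{app:bad}

We give each channel $i$ its own copy $\Gamma_i$ of the messages, and write a
process $(q,x_1,\dots,x_c)$ as the word $qx_1\cdots x_c$. The order on
processes is then the subword order on these words. Let $s\ge2$ bound the
number of letters, the number $c+1$, the length of $\sigma$, and the number
of messages written by any rule. The words in $M_i$ have length at most
$s(i+1)$.

We assign ordinals to three levels of objects, writing $\oplus$ for the
natural sum. The first level is the classical analysis of Higman's lemma, as
in \cite{SchS85,SS11}. A \emph{pattern} is a product of \emph{atoms}, each of
which is a letter or a set $E^*$ for a nonempty set $E$ of letters. Its rank
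$\rk(P)$ is the natural sum of $\omega^{|E|-1}$ over its atoms of the form
$E^*$. We identify a pattern with the language it denotes when we speak of
its words.

\begin{lemma}\label{lem:pattern}
If $x$ is a word of a pattern $P$, then $\{y\in P\mid x\not\sub y\}$ is
contained in the union of at most $|x|$ patterns. Each of them has smaller
rank than $P$ and at most $2|x|$ more atoms.
\end{lemma}

\begin{proof}
Fix a factorization $x=x_1\cdots x_r$ along the atoms of $P$. Let $y\in P$
with $x\not\sub y$, and factorize it likewise. Then $x_i\not\sub y_i$ for
some $i$. The $i$-th atom cannot be a letter, so it is some $E^*$. Write
$x_i=b_1\cdots b_l$, and let $t\le l$ be least with
$b_1\cdots b_t\not\sub y_i$. Matching letters greedily from the left shows
that
\[
 y_i\in(E\setminus\{b_1\})^*\,b_1\cdots
 (E\setminus\{b_{t-1}\})^*\,b_{t-1}\,(E\setminus\{b_t\})^*.
\]
Substitute this product for the $i$-th atom, omitting factors $\emptyset^*$.
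This replaces the summand $\omega^{|E|-1}$ of the rank by finitely many
smaller powers of $\omega$. There are at most $|x|$ choices for the pair
$(i,t)$.
\qed
\end{proof}

A \emph{cover} $D$ is a finite multiset of patterns. We write $[D]$ for their
union and let $\rk(D)=\bigoplus_{P\in D}\omega^{\rk(P)}$. For $x\in[D]$, we
obtain the cover $D/x$ by choosing a pattern of $D$ that contains $x$ and
replacing it according to Lemma~\ref{lem:pattern}. Then
\begin{equation}\label{eq:cover}
 \rk(D/x)<\rk(D)\qquad\text{and}\qquad
 \{y\in[D]\mid x\not\sub y\}\subseteq[D/x].
\end{equation}
A \emph{family} $\mathcal D$ is a finite multiset of covers, and its rank is
$\bigoplus_{D\in\mathcal D}\omega^{\rk(D)}$.

\begin{proof}[of Theorem~\ref{thm:bad}]
We construct families $\mathcal D_0,\dots,\mathcal D_\ell$ such that for all
$i\le j\le\ell$, some $D\in\mathcal D_i$ satisfies $M_j\subseteq[D]$. The
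ordinal $\alpha_i$ is the rank of $\mathcal D_i$.

The family $\mathcal D_0$ consists of the single cover
$\{q\,\Gamma_1^*\cdots\Gamma_c^*\mid q\in Q\}$, whose union contains all
processes. This cover has rank $\omega^{\omega^{m-1}c}\cdot|Q|<\theta_m$, so
$\alpha_0<\omega^{\theta_m}$.

For $i<\ell$, choose $D\in\mathcal D_i$ with $M_i\subseteq[D]$. To get
$\mathcal D_{i+1}$, replace $D$ by the covers $D/x$ for all $x\in M_i$. Then
$\alpha_{i+1}<\alpha_i$ by \eqref{eq:cover}. To check the invariant, let
$j>i$. We only need to consider the case $M_j\subseteq[D]$, as the other
covers are still present. The sequence is bad, so there is some
$x\in M_i\setminus M_j$. Since $M_j$ is downward closed, $x\not\sub y$ for
all $y\in M_j$. Hence $M_j\subseteq[D/x]$ by \eqref{eq:cover}.

It remains to bound the norms. The family $\mathcal D_i$ results from $i$
replacements, which use words of length at most $si$. So each of its patterns
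has at most $s+2si^2$ atoms, each of its covers has at most $s+si^2$
patterns, and it has at most $1+i(s+1)^{si}$ covers. Every coefficient in the
normal form of $\alpha_i$, at any depth, is bounded by one of these three
numbers or by $s$. Hence $\|\alpha_i\|\le g(s+i)\le g^i(g(s))$.
\qed
\end{proof}

\end{document}
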